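# Affine approximation of Lipschitz mappings, one dimension at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bates, Johnson, Lindenstrauss, Preiss and Schechtman determined the pairs of Banach spaces between which every Lipschitz mapping is nearly affine on a ball of definite size. A short proof of their theorem is given. A rank one linear mapping is split off along a nearly steepest chord, and induction on the smaller of the two dimensions then handles finite dimensional domains and ranges together. The converse follows from three second differences. Their linearization theorem for uniform quotients, in particular for those of $L_p$, is deduced.

## 1. Introduction

A derivative describes a Lipschitz mapping only at an unspecified small scale, and in nonlinear Banach space theory one often needs to control the scale. For this purpose Bates, Johnson, Lindenstrauss, Preiss and Schechtman [BJLPS] introduced the *uniform approximation by affine property* (UAAP). A pair $(X,Y)$ has it if each Lipschitz mapping from a ball of $X$ into $Y$ is close to an affine mapping on a subball whose relative size depends only on the required accuracy. They proved that, for nonzero spaces, this happens exactly when one space is finite dimensional and the other is super-reflexive. Our aim is to simplify the proof of this theorem.

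In [BJLPS] the two sufficient conditions are treated by different methods. For a finite dimensional range, an approximate midpoint argument settles the scalar case and is then applied to each coordinate. For a finite dimensional domain, one passes to an ultrapower and uses the vector valued Rademacher theorem. Quantitative proofs of the latter case were found by Li and Naor [LN], using discrete energies and multilinear approximation, and by Hytönen and Naor [HN], using Littlewood–Paley theory. They give much better bounds than we do, but they are considerably longer and do not cover infinite dimensional domains.

In section 2 one argument covers both cases. Let $X$ be uniformly smooth and $Y$ uniformly convex. Near the midpoint of a nearly steepest chord, a Lipschitz mapping is almost the direct sum of a rank one linear mapping and a Lipschitz mapping from a hyperplane of $X$ into a hyperplane of $Y$. *Both* dimensions drop by one, so we may repeat until either is zero. No measure, differentiation theorem or ultrapower is involved.

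The ingredients have a history. The smoothness estimate in Lemma 2.3 is the one used for Theorem 2.3 of [BJLPS], and uniform convexity is applied to a steep chord in Proposition 2.5 there, for mappings on the line. Exact forms of the smoothness estimate go back to Figiel [Fig] and Fitzpatrick [Fit]. Maximizing a penalized slope, which replaces the usual pigeonholing over scales, is a device familiar from differentiability theory (see [LPT]). What appears to be new is the simultaneous splitting of domain and range, and the resulting induction.

The examples which prove necessity are modifications of those in [BJLPS]. An additive penalty on the levels of a tree reduces the computation in their Proposition 2.4 to one inequality. When both spaces are infinite dimensional, they use the complemented Euclidean subspaces supplied by the theorems of Figiel–Tomczak-Jaegermann [FT] and Pisier [Pis]. We show that no complementation is needed.

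In section 3 we deduce the main result of [BJLPS] on uniform quotients. The approximation is applied on a very large ball, so there is no preliminary reduction to Lipschitz quotients.

Scalars are real, $B_r(x)$ is a closed ball, and $B_X$ is the unit ball of $X$. For background see [BL] and [DGZ].

## 2. Splitting Lipschitz mappings

Call $B_s(u)$ a *subball* of $B_r(x)$ if $\|u-x\|+s\le r$. This just means inclusion, except in the space $\{0\}$, which our induction may reach.

**Definition 2.1.** The pair $(X,Y)$ has the UAAP if for each $\epsilon>0$ there is $c>0$ with the following property. For every Lipschitz mapping $f$ from a ball of radius $R$ in $X$ into $Y$, there are a subball of radius $r\ge cR$ and an affine $A:X\to Y$ such that $\|f-A\|\le\epsilon r\operatorname{Lip}(f)$ on that subball.

The property survives renorming of either space, since a ball for one norm contains a concentric ball of proportional radius for an equivalent norm.

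We quote two classical theorems of the linear theory. Index the dyadic subintervals $I$ of $[-1,1]$ by their generation $k(I)\ge0$, so that $|I|=2^{1-k(I)}$, and let $I_-,I_+$ be the halves of $I$. A *$\tau$-tree of height $N$* is a family of vectors $(v_I)_{k(I)\le N}$ such that
$$
v_I=\tfrac12(v_{I_-}+v_{I_+}),\qquad \|v_{I_+}-v_{I_-}\|>\tau\qquad\text{when }k(I)<N.
$$

*James and Enflo* ([Jam], [Enf]; see [DGZ, Chapter IV]). A space $Z$ is super-reflexive, that is, all its ultrapowers are reflexive, if and only if any one of the following holds:

- $Z^*$ is super-reflexive;
- $Z$ has an equivalent uniformly convex norm;
- $Z$ has an equivalent uniformly smooth norm;
- for no $\tau>0$ does $B_Z$ contain $\tau$-trees of every height.

*Dvoretzky* [Dvo]. For each $n$, an infinite dimensional space contains vectors $z_1,\dots,z_n$ such that, for all scalars $a_i$,
$$
\tfrac12\Big(\sum a_i^2\Big)^{1/2}\le\Big\|\sum a_iz_i\Big\|\le\Big(\sum a_i^2\Big)^{1/2}.\tag{2.1}
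$$

The first step is to choose the chord.

**Lemma 2.2.** *Let $f$ be a $1$-Lipschitz mapping between normed spaces, defined on a ball $B$ of radius $1$ in a nonzero space, and let $\eta>0$. There are $a,b\in B$ with $d=\|a-b\|\ge e^{-1-1/\eta}$ such that $L=\|f(a)-f(b)\|/d$ satisfies*
$$
\|f(x)-f(x')\|\le L\|x-x'\|+\eta d\qquad(x,x'\in B).
$$

*Proof.* For distinct $x,x'\in B$ put
$$
\Phi(x,x')=\frac{\|f(x)-f(x')\|}{\|x-x'\|}+\eta\log\|x-x'\|.
$$
This is bounded above, so there is a pair $(a,b)$ with $\Phi\le\Phi(a,b)+\eta$ everywhere. Testing on a pair at distance one gives $0\le1+\eta\log d+\eta$, which is the bound on $d$. Testing on a pair at distance $s>0$ gives
$$
\frac{\|f(x)-f(x')\|}{s}\le L+\eta\Big(1+\log\frac ds\Big)\le L+\eta\,\frac ds.\qquad\blacksquare
$$

In the next two statements $X$ is uniformly smooth and $Y$ is uniformly convex. For a unit vector $z$, we write $z^*$ for a norm one functional with $z^*(z)=1$.

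**Lemma 2.3.** *For each $0<\epsilon\le1$ there is $\kappa(\epsilon)>0$ with the following property. Let $E\subset X$ and $F\subset Y$ be nonzero subspaces, and let $f$ be a $1$-Lipschitz mapping from a ball $B\subset E$ of radius $R$ into $F$. Then there are a subball $D$ of radius $r\ge\kappa(\epsilon)R$, unit vectors $z\in E$ and $y\in F$, and $L\in[0,1]$ such that for $x,x'\in D$:*

(a) $\;|y^*(f(x)-f(x'))-Lz^*(x-x')|\le\epsilon r$;

(b) $\;\|f(x)-f(x')-Lty\|\le\epsilon r$ *whenever* $x-x'=tz$.

*Proof.* By uniform convexity there is $0<\theta\le\epsilon/3$ such that, for unit vectors $y\in Y$, all $w\in Y$ and $0\le t\le2$,
$$
\|w\|\le t+\theta\ \text{ and }\ y^*(w)\ge t-\theta\quad\Longrightarrow\quad\|w-ty\|\le\epsilon.\tag{2.2}
$$
(For $t<\epsilon/3$ this is the triangle inequality. Otherwise $w/(t+\theta)$ and $ty/(t+\theta)$ lie in $B_Y$ and their midpoint has norm at least $1-5\theta/\epsilon$, so they are within $\epsilon/3$ of each other if $\theta$ is small.)

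By uniform smoothness there is $0<\rho\le1/2$ such that, with $\eta=\theta\rho/6$,
$$
\|z+h\|\le1+z^*(h)+\eta\qquad(z,h\in X,\ \|z\|=1,\ \|h\|\le2\rho).\tag{2.3}
$$

The assertion is unaffected by translating the domain or the range, or by dilating both by the same factor. We may therefore apply Lemma 2.2, and then normalize so that the chord is $[-z,z]$ and $f(\pm z)=\pm Ly$, where $z\in E$ and $y\in F$ are unit vectors. After this normalization $1\le R\le2e^{1+1/\eta}$ and
$$
\|f(x)-f(x')\|\le L\|x-x'\|+2\eta\qquad(x,x'\in B).\tag{2.4}
$$
Put $D=(\rho/R)B$. This ball has radius $r=\rho$, so we can take $\kappa(\epsilon)=\frac12\rho e^{-1-1/\eta}$. Since $0\in B$, we have $0\in D\subset B$, and hence also $D\subset B_{2\rho}(0)$.

For $x\in D$ and either choice of sign, (2.4) and (2.3) give
$$
\pm y^*(f(x))\le\|f(x)-f(\mp z)\|-L\le L(\|z\pm x\|-1)+2\eta\le\pm Lz^*(x)+3\eta.
$$
Thus $|y^*f-Lz^*|\le\theta r/2$ on $D$. This proves (a), even with $\theta$ in place of $\epsilon$.

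In (b) we may assume $0\le t\le2r$. Put $w=(f(x)-f(x'))/r$. Then $\|w\|\le Lt/r+\theta$ by (2.4), and $y^*(w)\ge Lt/r-\theta$ by what was just proved. Now apply (2.2). $\blacksquare$

**Theorem 2.4.** *For each $n\ge0$, all pairs of subspaces $E\subset X$, $F\subset Y$ with $\min(\dim E,\dim F)\le n$ have the UAAP, with a common constant $c_n(\epsilon)$.*

*Proof.* If $E$ or $F$ is zero, every mapping is constant and the whole ball will do. In particular $c_0(\epsilon)=1$.

Let $n\ge1$, let $E$ and $F$ be nonzero, and let $f$ be defined on a ball of radius $R$. We may assume $\operatorname{Lip}(f)=1$ and $\epsilon\le1$. Put $c=c_{n-1}(\epsilon/8)$ and apply Lemma 2.3 with tolerance $\epsilon c/8$. After translations, $D=B_r(0)$ and $f(0)=0$. The projections
$$
Px=x-z^*(x)z,\qquad Qw=w-y^*(w)y
$$
have norm at most $2$, and they map $E$ and $F$ onto hyperplanes $H\subset E$ and $K\subset F$. We have $\min(\dim H,\dim K)\le n-1$, and $Qf$ is a $2$-Lipschitz mapping from $D\cap H$ into $K$. By induction there are $u\in H$, a radius $s\ge cr$ with $\|u\|+s\le r$, and an affine $A:H\to K$ such that
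$$
\|Qf-A\|\le\epsilon s/4\quad\text{on }B_s(u)\cap H.
$$

Let $x\in E$ with $\|x-u\|\le s/2$. Then $x\in D$ and $Px\in B_s(u)\cap H\subset D$. Write
$$
\begin{aligned}
f(x)-Lz^*(x)y-A(Px)={}&\big[f(x)-f(Px)-Lz^*(x)y\big]\\
&+y^*(f(Px))\,y+\big[Qf(Px)-A(Px)\big].
\end{aligned}
$$
The first term has norm at most $\epsilon cr/8\le\epsilon s/8$ by (b). The second obeys the same bound, by (a) for the pair $Px,0$. The third has norm at most $\epsilon s/4$. So $f$ is within $\epsilon s/2$ of an affine mapping on a subball of radius $s/2$, and we can take $c_n(\epsilon)=\frac12c\,\kappa(\epsilon c/8)$. $\blacksquare$

We turn to necessity, where $X$ and $Y$ are arbitrary nonzero Banach spaces. Put
$$
\Delta_uf(p)=f(p+u)+f(p-u)-2f(p).
$$
If $f$ is within $\epsilon r$ of an affine mapping on a ball containing $p\pm u$, then $\|\Delta_uf(p)\|\le4\epsilon r$. So the UAAP fails if for some $\alpha>0$ and every $0<c\le1$ there is a $1$-Lipschitz $f:B_X\to Y$ such that
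$$
\text{each }B_r(x)\subset B_X\text{ with }r\ge c\text{ contains points }p\pm u\text{ with }\|\Delta_uf(p)\|\ge\alpha r.\tag{2.5}
$$

**Proposition 2.5.** *If $X$ is not super-reflexive, then $(X,Y)$ fails the UAAP.*

*Proof.* It suffices to obtain (2.5) for a real valued $f$, which can then be multiplied by a unit vector of $Y$. For some $\tau>0$, the ball $B_{X^*}$ contains $\tau$-trees of every height. Let $\eta=\tau c/4$, take such a tree of height $N>2/\eta$, and define the $1$-Lipschitz function
$$
f(x)=\max_{k(I)\le N}\big(v_I(x)-\eta k(I)\big).
$$
Given $B_r(x)\subset B_X$ with $r\ge c$, let $I$ attain the maximum at $x$. Then $k(I)<N$, since the root contributes at least $-1$ and each leaf contributes less than $-1$. Choose $u$ with $\|u\|=r$ and $(v_{I_+}-v_{I_-})(u)>\tau r$. Testing $f(x+u)$ on $I_+$ and $f(x-u)$ on $I_-$ gives
$$
\Delta_uf(x)\ge(v_{I_+}-v_{I_-})(u)-2\eta\ge\tau r/2.\qquad\blacksquare
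$$

**Proposition 2.6.** *If $Y$ is not super-reflexive, then $(X,Y)$ fails the UAAP.*

*Proof.* For some $\tau>0$, the ball $B_Y$ contains $\tau$-trees of every height. Take one whose height satisfies $2^{1-N}\le c/2$. Let $\gamma:[-1,1]\to Y$ be a continuous piecewise affine curve with slope $v_I$ on each interval $I$ of generation $N$. It is $1$-Lipschitz, and its increment over any $I$ with $k(I)\le N$ is $|I|v_I$. Fix a unit vector $z\in X$ and put $f=\gamma\circ z^*$.

If $B_r(x)\subset B_X$ and $r\ge c$, then $z^*$ maps the segment $[x-rz,x+rz]$ onto an interval of length $2r$. This interval contains a dyadic $I$ with $|I|>r/2$, and so $k(I)<N$. Let $[p-u,p+u]$ be the part of the segment mapped onto $I$. Then
$$
\|\Delta_uf(p)\|=\tfrac12|I|\,\|v_{I_+}-v_{I_-}\|>\tau r/4.\qquad\blacksquare
$$

**Proposition 2.7.** *If $X$ and $Y$ are infinite dimensional, then $(X,Y)$ fails the UAAP.*

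*Proof.* Let $n\ge36/c^2$, and choose $x_1^*,\dots,x_n^*\in X^*$ and $y_1,\dots,y_n\in Y$ satisfying (2.1). By duality, $\sum x_i^*(x)^2\le\|x\|^2$ for all $x$. Also, the coordinate functionals on the span of the $x_j^*$ have norm at most $2$, and the dual of this span is $X/\bigcap_j\ker x_j^*$. Hence there are $u_i\in X$ with $\|u_i\|\le3$ and $x_j^*(u_i)=\delta_{ij}$. The mapping
$$
f(x)=\sum_{i=1}^n|x_i^*(x)|\,y_i
$$
is $1$-Lipschitz. If $B_r(x)\subset B_X$ and $r\ge c$, then for some $i$ the number $t=x_i^*(x)$ satisfies $|t|\le n^{-1/2}\le r/6$. For $u=ru_i/3$ we get
$$
\|\Delta_uf(x)\|=\big(|t+r/3|+|t-r/3|-2|t|\big)\|y_i\|\ge r/6.\qquad\blacksquare
$$

The characterization, which is Theorem 2.7 of [BJLPS], is now immediate.

**Theorem 2.8.** *A pair of nonzero Banach spaces has the UAAP if and only if one of them is finite dimensional and the other is super-reflexive.*

*Proof.* The condition says that both spaces are super-reflexive and at least one is finite dimensional. It is necessary by Propositions 2.5–2.7. If it holds, give the domain an equivalent uniformly smooth norm and the range an equivalent uniformly convex norm, and apply Theorem 2.4. $\blacksquare$

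## 3. Uniform quotient mappings

A uniformly continuous $T:X\to Y$ is a *uniform quotient mapping* if for each $\epsilon>0$ there is $\delta>0$ such that $TB_\epsilon(x)\supset B_\delta(Tx)$ for all $x$. As in Remark 3.3 of [BJLPS], there are then constants $0<m\le M$ with
$$
B_{mr}(Tx)\subset TB_r(x)\subset B_{Mr}(Tx)\qquad(x\in X,\ r\ge1).\tag{3.1}
$$
Indeed, cutting segments into equal pieces, in $Y$ for the first inclusion and in $X$ for the second, gives this for integer $r$. The general case costs a factor of $2$ in each constant.

The following is Theorem 3.5 of [BJLPS].

**Theorem 3.1.** *Let $Y$ be a uniform quotient of a super-reflexive space $X$. Then $Y^*$ is finitely crudely representable in $X^*$. More precisely, for each finite dimensional $E\subset Y^*$ and each $0<\epsilon<m$ there is a linear $J:E\to X^*$ with*
$$
(m-\epsilon)\|e\|\le\|Je\|\le(M+\epsilon)\|e\|\qquad(e\in E).
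$$
*Moreover, $Y$ is isomorphic to a linear quotient of an ultrapower of $X$.*

*Proof.* We may assume $E\ne\{0\}$. By (3.1), $\|Tx-Tx'\|\le M\|x-x'\|+M$. So for a unit vector $e\in E$, McShane's formula
$$
x\mapsto\inf_{x'\in X}\big(e(Tx')+M\|x-x'\|\big)
$$
defines a Lipschitz function within $M$ of $e\circ T$. Let $q:Y\to E^*$ be the restriction mapping. Letting $e$ run through a basis of $E$, we obtain a Lipschitz $f:X\to E^*$ with $C=\sup\|f-qT\|<\infty$.

Apply Theorem 2.8 to $f$ on a sufficiently large ball. It yields a ball $B_r(x)$ with $r\ge\max(1,4C/\epsilon)$ on which $f$ is within $\epsilon r/4$ of an affine mapping. The linear part $S$ of this mapping is bounded and satisfies
$$
\|q(T(x+h)-Tx)-Sh\|\le\epsilon r\qquad(\|h\|\le r).
$$
Put $J=S^*$. For a unit vector $e\in E$, the number $r\|Je\|$ differs by at most $\epsilon r$ from
$$
\sup_{\|h\|\le r}e(T(x+h)-Tx),
$$
and this supremum lies between $mr$ and $Mr$ by (3.1). This proves the first assertion.

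The second follows by the standard argument. Let $S_E:X\to E^*$ be the operator obtained for $\epsilon=m/2$. Then $\|S_E\|\le2M$ and $S_EB_X\supset\frac m3B_{E^*}$. Let $\mathcal U$ be an ultrafilter on the finite dimensional subspaces of $Y^*$ which contains all tails for inclusion. Send $(x_E)\in X_{\mathcal U}$ to the functional
$$
y^*\mapsto\lim_{\mathcal U}\,(S_Ex_E)(y^*).
$$
This defines a bounded operator $X_{\mathcal U}\to Y^{**}$. It is onto, since for $y^{**}\in Y^{**}$ we can choose $x_E$ with $S_Ex_E=y^{**}|_E$ and $\|x_E\|\le3\|y^{**}\|/m$. As $X_{\mathcal U}$ is reflexive, so is $Y^{**}$, and hence $Y=Y^{**}$. $\blacksquare$

**Corollary 3.2** [BJLPS]. *For $1<p<\infty$, every uniform quotient $Y$ of $L_p$ is isomorphic to a linear quotient of $L_p$.*

*Proof.* The space $Y$ is separable, and it is reflexive by Theorem 3.1, so $Y^*$ is separable. By [LP], a separable space which is finitely crudely representable in $L_{p'}=L_p^*$ embeds isomorphically into $L_{p'}$. Apply this to $Y^*$ and take the adjoint of the embedding. $\blacksquare$
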